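\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=0.9in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem*{hypothesis}{Formula-SETH}

\newcommand{\eps}{\varepsilon}
\newcommand{\Nb}{\mathcal{N}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\hop}{\mathrm{hop}}

\title{Tight Bounds for Shortest Paths in Weighted Geodesic\\ Unit-Disk Graphs in Polygons with Holes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\vspace{-0.5in}
\begin{abstract}
Consider $n$ sites in a polygon $P$ with $m$ vertices, and let $N=n+m$. The weighted geodesic unit-disk graph joins two sites if their geodesic distance is at most one, and uses that distance as the length of the edge. Brewer and Wang computed single-source shortest paths in this graph in near-linear time when $P$ is simple. For polygons with holes, no subquadratic algorithm was known.

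We show that this case requires $N^{2-o(1)}$ time, unless satisfiability of arbitrary Boolean formulas can be decided exponentially faster than by exhaustive search. Under the same hypothesis we determine the whole trade-off between time and accuracy. We compute $(1+\eps)$-approximate shortest paths in $O(\eps^{-1}N\log N+N\log^3N)$ expected time, and prove that $N^{1-o(1)}/\eps$ time is necessary for every $\eps=N^{-\mu}$ with $0<\mu\le1$. We also give an exact algorithm with $O(nm\log N+N\log^3N)$ expected time.

The core of the lower bound is a polygon in which shortest paths evaluate a formula. It also shows that no data structure for two-point distance queries in polygons with holes has both $O(m^{2-\delta})$ preprocessing time and $O(m^{1-\delta})$ query time, for any $\delta>0$.
\end{abstract}

\section{Introduction}
\label{sec:intro}

A vehicle that can travel one unit on a full charge moves between charging stations along the edges of a unit-disk graph. When it must avoid obstacles, the distance between two stations is the length of a shortest obstacle-avoiding path. The resulting graph can have quadratically many edges, so the algorithmic question is whether shortest routes can be found without examining all of them.

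Without obstacles, and inside a simple polygon, near-linear time suffices. Among arbitrary polygonal obstacles, near-linear time also suffices if the range of the vehicle is unlimited~\cite{HS}. We study the problem in which obstacles and limited range occur together.

\paragraph{Problem definition.}
Let $P$ be a \emph{polygonal domain}, that is, a closed connected polygon that may have holes, with $m$ vertices. The \emph{geodesic distance} $d(p,q)$ is the minimum length of a path from $p$ to $q$ inside $P$. Let $S\subseteq P$ be a set of $n$ \emph{sites}, and put $N=n+m$. Two sites $u,v$ are adjacent in the \emph{geodesic unit-disk graph} $G(S)$ if $d(u,v)\le1$. The edge has length $d(u,v)$ in the \emph{weighted case} and length $1$ in the \emph{unweighted case}. The single-source shortest path (SSSP) problem asks for shortest paths in $G(S)$ from a given site $s$ to all sites.

\paragraph{Related work.}
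In the Euclidean plane, the unweighted case takes $O(n\log n)$ time~\cite{CJ}. Wang and Xue~\cite{WX} solved the weighted case in $O(n\log^2n)$ time, and a factor $\log\log n$ was later saved~\cite{BW24}.

Brewer and Wang~\cite{BW} introduced the geodesic problem and gave subquadratic algorithms for three of its four variants. In a simple polygon their bounds are $O(m+n\log^2n\log^2m)$ for the weighted case and $O(m+n\log n\log^2m)$ for the unweighted case. With holes, they solve the unweighted case in $O(\sqrt n\,N\log N)$ time. Their subsequent paper~\cite{BW2} gives faster data structures and treats disks of different radii, again in simple polygons. For the fourth variant, the weighted case with holes, the best published bound we know is $O(nN\log N)$. It is obtained by building a shortest path map~\cite{HS} for every site and running Dijkstra's algorithm on the explicit graph.

The simple-polygon algorithms rest on the two-point distance structure of Guibas and Hershberger~\cite{GH}, which has linear preprocessing time and logarithmic query time. Finding a counterpart for polygons with holes is a long-standing problem~\cite{CM,BMS,Wang}. For example, de Berg, Miltzow, and Staals~\cite{BMS} use $O(m^{10+\delta})$ space for logarithmic query time. They also derive a quadratic space lower bound from an assumption on Hopcroft's problem. That bound concerns polylogarithmic query time. It leaves room for near-linear preprocessing and query time about $\sqrt m$, which is achievable in planar graphs~\cite{FR}.

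\subsection{Our results}
\label{sec:results}

Our lower bounds use the following hypothesis, of the kind introduced by Abboud, Hansen, Vassilevska Williams, and Williams~\cite{AHVW}.

\begin{hypothesis}
For no constant $\delta>0$ can a bounded-error randomized algorithm decide satisfiability of Boolean formulas with $\nu$ variables and $\ell$ leaves in $2^{(1-\delta)\nu}\ell^{O(1)}$ time.
\end{hypothesis}

The choice of hypothesis matters, since refutations of the 3SUM hypothesis~\cite{AV} and of the bounded-width Strong Exponential Time Hypothesis~\cite{ETH} were announced in 2026. These are not known to affect even the corresponding hypothesis for CNF formulas of unbounded width (see~\cite{KPSXZ}), which implies Formula-SETH.

We obtain the following results for the weighted case in a polygonal domain.

\begin{enumerate}
\item Under Formula-SETH, computing the distance in $G(S)$ between two given sites requires $N^{2-o(1)}$ time. More generally, for each fixed $0<\mu\le1$, approximating it within a factor $1+m^{-\mu}$ requires $m^{1+\mu-o(1)}$ time, even if $n\le m^\mu$ and $P$ is rectilinear (Theorem~\ref{thm:lower}).

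\item For every $\eps\in(0,1]$, $(1+\eps)$-approximate SSSP can be solved in $O(\eps^{-1}N\log N+N\log^3N)$ expected time (Theorem~\ref{thm:upper}). The unit range is not relaxed: every reported path is a path of $G(S)$. This matches the first result for every $\mu$.

\item Exact SSSP can be solved in $O(nm\log N+N\log^3N)$ expected time (Theorem~\ref{thm:upper}). This matches the first result when $n=m^\mu$, and it is subquadratic in $n$ when $m\le n^{1-\Omega(1)}$.
\end{enumerate}

With its coarsest rounding, our approximation algorithm solves the unweighted case exactly in $O(N\log^3N)$ expected time. Thus the quadratic barrier needs both the holes and the edge lengths. We do not determine the exact complexity when $n$ is much larger than $m$, or when the number of holes is much smaller than $m$.

The proofs rest on two subproblems.

\paragraph{Subproblem 1: Two-point distance queries.}
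We show that $m$ distance queries in a polygonal domain require $m^{2-o(1)}$ time under Formula-SETH (Theorem~\ref{thm:queries}). So for this many queries it is essentially optimal to answer each from scratch. The bound holds even if all query points lie on two edges of the outer boundary. In a planar graph, by contrast, queries with a source on the outer face take logarithmic time after near-linear preprocessing~\cite{Klein}.

Parallel walls with gaps are a classical source of hardness for visibility problems~\cite{GO}, and Fischer~\cite{Fischer} recently revisited such problems beyond 3SUM. There one asks for a straight line through all walls. Our paths follow a line only approximately. The line encodes an assignment, and the small deviations from it certify that a formula is true. We use Chinese remaindering to encode assignments; it was used differently for geometric lower bounds by Chen~\cite{Chen}. Our translation of formulas into grid paths is in the spirit of the Fr\'echet distance gadgets of Abboud and Bringmann~\cite{AB}.

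\paragraph{Subproblem 2: Local domains and neighborhood queries.}
Our algorithms process the sites in bands of width one. Each band must be handled without looking at all of $P$. Brewer and Wang~\cite{BW} grow a work region in up to $\sqrt n$ rounds for this purpose. We instead delete the obstacle edges that cannot matter, and we find the relevant sites from a precomputed family of clusters. The clusters come from the random shifts of Linial and Saks~\cite{LS} and Miller, Peng, and Xu~\cite{MPX}.

\paragraph{Outline.}
Section~\ref{sec:pre} fixes notation. Section~\ref{sec:lower} derives the lower bound for $G(S)$ from a lemma on two-point queries, which is proved in Section~\ref{sec:queries}. Section~\ref{sec:algo} presents the algorithms, and Section~\ref{sec:local} solves the second subproblem.

\section{Preliminaries}
\label{sec:pre}

We write $d_G(v)$ for the weighted distance from $s$ to $v$ in $G(S)$, and $\hop(u,v)$ for the minimum number of edges on a $u$-$v$ path. For $A\subseteq S$, let $\Nb^k[A]$ be the set of sites within $k$ hops of $A$, and let $\Nb[A]=\Nb^1[A]$. A $(1+\eps)$-approximation of $x$ is a number in $[x,(1+\eps)x]$. Logarithms are binary.

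\paragraph{Formulas.}
A \emph{formula} is a binary tree with AND and OR gates at its internal nodes and literals at its leaves. We assume that every variable occurs, so $\ell\ge\nu$.

\paragraph{Geodesic Voronoi diagram.}
The only shortest path subroutine we need is the algorithm of Hershberger and Suri, combined with point location. As in~\cite{BW,BW2}, we use its version for additively weighted sites. Ties may be broken by symbolic perturbation.

\begin{lemma}[\cite{HS,EGS}]\label{lem:HS}
Given $k$ additively weighted sites in a polygonal domain with $m'$ vertices, their geodesic Voronoi diagram can be built in $O((k+m')\log(k+m'))$ time, as a planar subdivision of size $O(k+m')$. Afterwards, a nearest site of any query point, and its distance, can be found in $O(\log(k+m'))$ time.
\end{lemma}

\paragraph{Model of computation.}
Our algorithms run on the real RAM, like those of~\cite{HS,BW}, and their output is always correct. Our reductions are deterministic, run on the word RAM, and produce numbers with $O(\log N)$ bits. They turn a geometric algorithm into a satisfiability algorithm in the same model. Formula-SETH is normally stated for the word RAM, and our claims of tightness are subject to this customary difference.

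\section{The lower bound for the weighted case}
\label{sec:lower}

We start from the following lemma, which is proved in Section~\ref{sec:queries}.

\begin{lemma}\label{lem:batch}
Let $F$ be a formula with $\ell$ leaves and $\nu=\nu_1+\nu_2$ variables, where $1\le\nu_1\le\nu_2$, and let $q=2^{\nu_1}$. In $2^{\nu_2}\ell^{O(1)}$ time we can construct
\begin{itemize}
\item a rectilinear polygonal domain $P_0$ with at least $2^{\nu_2}$ vertices, such that the left and right sides of its bounding box $[-X,X]\times[-H,H]$ are edges of $P_0$;
\item points $u_1,\dots,u_q$ from top to bottom on the left side, and $v_1,\dots,v_q$ from bottom to top on the right side, at distance at least $4$ from each other and from the corners;
\item positive thresholds $\theta_1,\dots,\theta_q$.
\end{itemize}
All numbers are integers with $O(\nu+\log\ell)$ bits. Let $d_0$ be the geodesic distance in $P_0$. If $F$ is satisfiable, then $d_0(u_\tau,v_\tau)\le\theta_\tau-3$ for some $\tau$. Otherwise, $d_0(u_\tau,v_\tau)\ge\theta_\tau+3$ for every $\tau$.
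\end{lemma}

We want one shortest path in $G(S)$ to test all $q$ pairs. The difficulty is that a path could enter $P_0$ at $u_\sigma$ and leave it at $v_\tau$ with $\sigma\ne\tau$. We will use the range to forbid $\sigma<\tau$, and the edge lengths to penalize $\sigma>\tau$.

\subsection{Construction description}

Set
\[
L=3+\max\{H,\theta_1,\dots,\theta_q\},\qquad \Delta=12qL,\qquad \lambda=2q\Delta,\qquad \rho=2\lambda .
\]
In this section two sites are adjacent if their distance is at most $\rho$. Scaling by $1/\rho$ gives a unit-disk instance. The \emph{depth} of a point $(x,y)$ with $|x|\ge X$ is $|x|-X$.

We attach a \emph{wing} to each side of $P_0$. The skeleton of the left wing consists of the following segments.
\begin{itemize}
\item For each $\sigma$, a horizontal \emph{channel} runs left from $u_\sigma$ to depth $\lambda+\sigma\Delta$.
\item From the far end of each channel, a vertical \emph{riser} runs up to height $H$.
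\item A horizontal \emph{bus} at height $H$ runs from depth $\lambda$ to depth $\lambda+q\Delta$.
\end{itemize}
The right skeleton is defined in the same way, except that the channel from $v_\tau$ runs right to depth $\lambda+(q+1-\tau)\Delta$. On both sides the lower channels are longer, so no riser crosses a channel.

Thicken each segment by $1$ in the $L_\infty$ metric, and let $P$ be the union of $P_0$ and the thickened segments. This adds $O(q)$ vertices. The set $S$ consists of $2q+2$ sites on the skeletons:
\begin{itemize}
\item $s$ on the left bus and $t$ on the right bus, both at depth $\lambda$;
\item for each $\sigma$, a site $a_\sigma$ on the channel of $u_\sigma$, at depth $\lambda-\sigma L$;
\item for each $\tau$, a site $b_\tau$ on the channel of $v_\tau$, at depth $\lambda+\tau L-\theta_\tau$.
\end{itemize}
The depth of every site is within $qL$ of $\lambda$.

\subsection{Construction correctness}

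\begin{lemma}\label{lem:gap}
If $F$ is satisfiable, then $d_G(t)\le(6q+\frac52)\Delta$. Otherwise, $d_G(t)\ge(6q+\frac72)\Delta$.
\end{lemma}

\begin{proof}
Suppose that $F$ is satisfiable, and choose $\tau$ with $d_0(u_\tau,v_\tau)\le\theta_\tau-3$. Then
\[
d(a_\tau,b_\tau)\le(\lambda-\tau L)+(\theta_\tau-3)+(\lambda+\tau L-\theta_\tau)=\rho-3 .
\]
Walking along the skeletons gives $d(s,a_\tau)\le2\tau\Delta+3qL$ and $d(b_\tau,t)\le2(q+1-\tau)\Delta+3qL$. Both bounds are less than $\rho$. So $s,a_\tau,b_\tau,t$ is a path of $G(S)$, and its length is at most $(6q+2)\Delta+6qL=(6q+\frac52)\Delta$.

Now suppose that $F$ is unsatisfiable. Any $s$-$t$ path in $G(S)$ has an edge from a site of the left wing to a site of the right wing. Let $\pi$ be a shortest path in $P$ between these two sites, so that $|\pi|\le\rho$.

A point of a thickened riser has depth at least $\lambda+\Delta-1$. Its horizontal distance from any site of the opposite wing is therefore at least $2\lambda+\Delta-1-qL>\rho$. Hence $\pi$ avoids all risers. Without the risers, the buses are cut off from $P_0$, so the endpoints of $\pi$ are $a_\sigma$ and $b_\tau$ for some $\sigma,\tau$. Each channel becomes a dead end, attached to $P_0$ along a vertical segment of length $2$. Thus $\pi$ first enters $P_0$ within distance $1$ of $u_\sigma$ and last leaves it within distance $1$ of $v_\tau$. An excursion into a channel in between can be replaced by a vertical segment that is no longer. It follows that
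\[
|\pi|\ \ge\ \rho+(\tau-\sigma)L+d_0(u_\sigma,v_\tau)-\theta_\tau-2 .
\]
If $\sigma<\tau$, the right side is at least $\rho+1$ by the choice of $L$. If $\sigma=\tau$, it is at least $\rho+1$ by Lemma~\ref{lem:batch}. Therefore $\sigma\ge\tau+1$.

A path in $P$ from $s$ to $a_\sigma$ enters the channel of $a_\sigma$ through its riser or from $P_0$. In both cases it reaches a depth that differs from $\lambda$ by at least $\sigma\Delta-1$, and then returns to within $qL$ of $\lambda$. So $d(s,a_\sigma)\ge2\sigma\Delta-2qL$. Likewise $d(b_\tau,t)\ge2(q+1-\tau)\Delta-2qL$. The depths alone give $d(a_\sigma,b_\tau)\ge\rho-2qL$. By the triangle inequality, the $s$-$t$ path has length at least
\[
\bigl(6q+2+2(\sigma-\tau)\bigr)\Delta-6qL\ \ge\ (6q+\tfrac72)\Delta .\qedhere
\]
\end{proof}

\paragraph{Summary.}
By Lemma~\ref{lem:gap}, a $(1+\frac1{9q})$-approximation of $d_G(t)$ decides whether $F$ is satisfiable. Choosing $\nu_1$ suitably gives our main theorem.

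\begin{theorem}\label{thm:lower}
Consider the distance between two given sites in a weighted geodesic unit-disk graph, in a rectilinear polygonal domain with $O(\log m)$-bit rational coordinates.
\begin{enumerate}
\item Assume Formula-SETH, and fix $0<\mu\le1$ and $\delta>0$. No algorithm computes a $(1+m^{-\mu})$-approximation of this distance in $O(m^{1+\mu-\delta})$ time on all instances with at most $m^\mu$ sites. In particular, the exact distance cannot be computed in $O(N^{2-\delta})$ time.
\item If, for every constant $c$, a deterministic word-RAM algorithm computes a $(1+1/N)$-approximation in $O(N^2/\log^cN)$ time, then $\mathsf{NEXP}$ is not contained in non-uniform $\mathsf{NC}^1$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $F$ have $\nu$ variables, with $\nu$ large. Apply the construction with $\nu_1=\lfloor\mu\nu/(1+\mu)\rfloor-4$. It takes $2^{\nu/(1+\mu)}\ell^{O(1)}$ time, and
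\[
2^{\nu/(1+\mu)}\le m\le2^{\nu/(1+\mu)}\ell^{O(1)} .
\]
Hence $m^\mu\ge16q$. So there are at most $m^\mu$ sites, and a $(1+m^{-\mu})$-approximation decides $F$. An $O(m^{1+\mu-\delta})$-time algorithm would run in $2^{(1-\delta/(1+\mu))\nu}\ell^{O(1)}$ time. This proves the first statement.

For the second, take $\mu=1$. Since $\log N\ge\nu/2$, we can decide $F$ deterministically in $2^\nu\ell^{O(1)}/\nu^c$ time for every $c$, where the exponent of $\ell$ does not depend on $c$. It is known that $\mathsf{NEXP}$ is not in non-uniform $\mathsf{NC}^1$ if, for all constants $k$ and $c$, satisfiability of formulas with $\nu^k$ leaves can be decided deterministically in $O(2^\nu/\nu^c)$ time~\cite{Williams,AHVW}.
\end{proof}

\section{Two-point distance queries}
\label{sec:queries}

This section proves Lemma~\ref{lem:batch}. We first record its consequence for data structures.

\begin{theorem}\label{thm:queries}
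Assume Formula-SETH, and fix $\delta>0$. The geodesic distances of $m$ given pairs of points in a polygonal domain with $m$ vertices cannot be computed in $O(m^{2-\delta})$ time. This holds even if the domain is rectilinear, all coordinates are $O(\log m)$-bit integers, the points lie on two edges of the outer boundary, and an additive error of $1$ is allowed. In particular, no data structure has both $O(m^{2-\delta})$ preprocessing time and $O(m^{1-\delta})$ query time.
\end{theorem}

\begin{proof}
Apply Lemma~\ref{lem:batch} with $\nu_1=\lfloor\nu/2\rfloor$. Then $q\le m\le2^{\nu/2}\ell^{O(1)}$. Comparing the $q$ distances with the thresholds would decide $F$ in $(2^{\nu/2}+2^{(1-\delta/2)\nu})\ell^{O(1)}$ time.
\end{proof}

\subsection{Overview}

Split the variables of $F$ into a \emph{first group} of $\nu_1$ variables and a \emph{second group} of $\nu_2$ variables. The domain $P_0$ will be a long rectangle crossed by $\ell^{O(1)}$ vertical walls with narrow slits.

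An assignment corresponds to a line $y=\alpha x+\beta$ with integer coefficients. The slope $\alpha$ encodes the first group and is fixed by the query. The intercept $\beta$ encodes the second group. The query points are so far from the walls that a path can choose $\beta$ almost for free.

Each wall is placed so that the height at which the line meets it reveals the value of one variable. A wall needs only $2^{\nu_2}\ell^{O(1)}$ such heights to serve all $2^\nu$ assignments. Near each height we open some slits, depending on the revealed value. A short path must stay near one line, and the slits it uses then prove that the assignment satisfies $F$.

\subsection{Formulas and boards}

A \emph{board} of size $w$ labels each \emph{cell} of $\{0,\dots,w\}^2$ by a literal or by one of the constants true and false. A \emph{staircase} is a sequence of cells from $(0,0)$ to $(w,w)$ in which each step increases one coordinate by one. It is \emph{open} under an assignment if all its labels evaluate to true. \emph{Diagonal $k$} consists of the cells $(c,c')$ with $c+c'=k$.

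\begin{lemma}\label{lem:board}
In polynomial time we can build a board of size $w\le2\ell-2$ that has an open staircase under exactly the assignments that satisfy $F$. Every diagonal has a cell whose label is not the constant false.
\end{lemma}

\begin{proof}
A literal gives a board of size $0$. Suppose that we have boards of sizes $w_1$ and $w_2$ for $F_1$ and $F_2$.

For $F_1\wedge F_2$, let $w=w_1+w_2+1$. Place the two boards on $[0,w_1]^2$ and $[w_1+1,w]^2$. Label $(w_1+1,w_1)$ true and all remaining cells false. An open staircase consists of an open staircase of the first board, this one cell, and an open staircase of the second board.

For $F_1\vee F_2$, let $w=w_1+w_2+2$. Place the two boards on $[0,w_1]\times[w-w_1,w]$ and $[w-w_2,w]\times[0,w_2]$. Label a remaining cell true if it lies on the border of $[0,w]^2$, and false otherwise. An open staircase that starts upward must follow the left border to the lower left corner of the first board. It can leave that board only at its upper right corner, and it then follows the top border. A staircase that starts to the right crosses the second board in the same way.

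In both cases the bound on $w$ follows by induction. So does the existence of a staircase that avoids the constant false, which gives the last claim.
\end{proof}

\subsection{Walls, gates, and slits}

\paragraph{Encoding assignments.}
Let $\kappa=\lceil6\log\nu\rceil$, and take the first $\lceil\nu_2/\kappa\rceil$ primes above $2^\kappa$. Let $\bar p$ be the largest of them and $J$ their product. By a theorem of Ingham~\cite{Ingham}, the gap after a prime $p$ is $O(p^{2/3})$. Since $2^{\kappa/3}\ge\nu^2$, we get $\bar p\le2^\kappa+O(\nu2^{2\kappa/3})=2^\kappa(1+O(1/\nu))$. Therefore
\[
\bar p=\nu^{O(1)},\qquad 2^{\nu_2}\le J\le2^{\nu_2}\nu^{O(1)} .
\]
Give each variable one of these primes and one of the $\kappa$ lowest bit positions, so that variables of the same group receive distinct pairs. A variable of the first group with prime $p$ takes as its value the specified bit of $\alpha\bmod p$. A variable of the second group uses $\beta\bmod p$ instead. In this way every pair $(\alpha,\beta)$ of integers encodes an assignment. By the Chinese remainder theorem, every assignment is encoded by a pair in $[0,J)^2$.

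For each assignment to the first group, fix one slope in $[0,J)$ that encodes it. Let $\alpha_1<\dots<\alpha_q$ be these slopes. A slope $\alpha$ is \emph{good} if $(\alpha,\beta)$ satisfies $F$ for some integer $\beta\in[0,J)$. Then $F$ is satisfiable if and only if some $\alpha_\tau$ is good.

\paragraph{Walls and gates.}
Take the board of Lemma~\ref{lem:board}, and set
\[
T=(2w+1)\nu,\qquad \Gamma=16T\bar p,\qquad \eta=\frac1{4T\bar p},\qquad Y=J(T+1)\Gamma .
\]
For $0\le i\le T$, \emph{wall $i$} is a vertical line $x=x_i$, with $x_0=0$. Walls $1,\dots,T$ correspond to the pairs consisting of a diagonal and a variable, sorted by diagonal. Consider wall $i\ge1$, and let $p$ be the prime of its variable.
\begin{itemize}
\item If the variable is in the first group, let $x_i=i\Gamma+1/p$. The \emph{gates} of the wall are the multiples of $1/p$ in $[0,Y]$.
\item If it is in the second group, let $x_i$ be the least multiple of $p$ that is at least $i\Gamma$. The \emph{gates} are the integers in $[0,Y]$.
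\end{itemize}
In both cases $i\Gamma\le x_i<i\Gamma+\bar p$, so
\begin{equation}\label{eq:spacing}
\Bigl(1-\frac1{16T}\Bigr)\Gamma\ \le\ x_i-x_{i-1}\ \le\ \Bigl(1+\frac1{16T}\Bigr)\Gamma\qquad(1\le i\le T).
\end{equation}

For integers $\alpha,\beta\in[0,J)$, the height $g=\alpha x_i+\beta$ is a gate of wall $i$. In the first case $pg\equiv\alpha\pmod p$, and in the second case $g\equiv\beta\pmod p$. Accordingly, define the \emph{value} of any gate $g$ as the variable's bit of $pg\bmod p$ in the first case, and of $g\bmod p$ in the second. The gate $\alpha x_i+\beta$ then has the value that $(\alpha,\beta)$ assigns to the variable of wall $i$.

\paragraph{Slits.}
Wall $0$ has \emph{slits} at heights $0,1,\dots,J-1$. On wall $i\ge1$, consider each gate $g$ and each cell $(c,c')$ on the diagonal of the wall. We put a slit at height $g+\eta(c-c')$, except in two cases:
\begin{itemize}
\item the label of the cell is the constant false;
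\item the label is a literal of the wall's variable, and the value of $g$ makes it false.
\end{itemize}
Gates of one wall are at least $1/\bar p=4T\eta$ apart, and $|c-c'|\le w\le T$. Hence a slit is at distance at least $3T\eta$ from every gate of its wall other than its own. Each wall $i\ge1$ has gates of both values, so by Lemma~\ref{lem:board} it has a slit. The total number of slits is $O(T\bar pY(w+1))=2^{\nu_2}\ell^{O(1)}$.

\subsection{Routes and their energy}

Set $\gamma=\eta^2/\Gamma$ and $R=24J^2/\gamma$. Since $1/\gamma\ge(T+1)\Gamma$, we have $R\ge2x_T$. A \emph{route} for a slope $\alpha$ is a polygonal chain with vertices $(x_i,y_i)$, $-1\le i\le T+1$, where
\[
(x_{-1},y_{-1})=(-R,-\alpha R),\qquad (x_{T+1},y_{T+1})=(R,\alpha R),
\]
and $y_i$ is the height of a slit of wall $i$ for $0\le i\le T$. Its \emph{energy} is
\[
\En=\sum_{i=0}^{T+1}\frac{(y_i-y_{i-1})^2}{x_i-x_{i-1}} .
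\]
In Section~\ref{sec:polygon} we stretch the picture so that the energy of a route determines its length up to a small error.

\begin{lemma}\label{lem:energy}
Let $\alpha\in[0,J)$ be an integer. If $\alpha$ is good, then some route for $\alpha$ has energy at most $2R\alpha^2+(2w+\frac14)\gamma$. Otherwise, every route for $\alpha$ has energy at least $2R\alpha^2+(2w+\frac34)\gamma$.
\end{lemma}

\begin{proof}
Put $\zeta_i=y_i-\alpha x_i$. Since $\zeta_{-1}=\zeta_{T+1}=0$, the cross terms cancel when we expand the squares, and
\begin{equation}\label{eq:excess}
\En-2R\alpha^2=\sum_{i=0}^{T+1}\frac{(\zeta_i-\zeta_{i-1})^2}{x_i-x_{i-1}} .
\end{equation}

Suppose that $(\alpha,\beta)$ satisfies $F$, with $0\le\beta<J$, and take an open staircase. Let $y_0=\beta$. On wall $i\ge1$, use the gate $\alpha x_i+\beta$ and the cell of the staircase on the wall's diagonal. The corresponding slit exists because the staircase is open. Then $\zeta_0=\zeta_T=\beta$, and in between $\zeta_i$ changes exactly $2w$ times, each time by $\eta$. By~\eqref{eq:spacing} and $2w\le T$, the terms $1\le i\le T$ of~\eqref{eq:excess} sum to at most $2w(1+\frac1{8T})\gamma\le(2w+\frac18)\gamma$. The two remaining terms sum to at most $3J^2/R=\gamma/8$. This proves the first claim.

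Conversely, suppose that a route has $\En-2R\alpha^2<(2w+\frac34)\gamma$. Let $\beta=y_0$, which is an integer in $[0,J)$. Put $z_i=(\zeta_i-\beta)/\eta$, so that $z_0=0$. By~\eqref{eq:spacing} and~\eqref{eq:excess},
\begin{equation}\label{eq:budget}
\sum_{i=1}^{T}(z_i-z_{i-1})^2\ \le\ \Bigl(2w+\frac34\Bigr)\Bigl(1+\frac1{16T}\Bigr)\ <\ 2w+1\ \le\ T .
\end{equation}
The Cauchy--Schwarz inequality gives $|z_i|\le T$ for $1\le i\le T$. So the slit used on wall $i$ is within $T\eta$ of the gate $\alpha x_i+\beta$, and must belong to that gate. Consequently $z_i=c-c'$, where $(c,c')$ is the cell of the slit. In particular, $z_i$ is an integer with the same parity as the index of the wall's diagonal.

The diagonal changes $2w$ times along the walls, and by parity each change contributes at least $1$ to~\eqref{eq:budget}. The sum is an integer less than $2w+1$. So each change contributes exactly $1$, and all other terms vanish. This means that all $\nu$ walls of a diagonal use the same cell, and that these cells form a staircase.

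No cell of this staircase is labeled by the constant false. If a cell is labeled by a literal, consider the wall for its diagonal and that literal's variable. The slit used there exists, so the literal is true under $(\alpha,\beta)$. Thus the staircase is open, and $\alpha$ is good.
\end{proof}

\subsection{Constructing $P_0$}
\label{sec:polygon}

We now complete the proof of Lemma~\ref{lem:batch}.

\paragraph{Stretching.}
Let $U=JR$ and $M=2(T+2)U^4$. Every vertex of a route has $|y_i|\le U$. Apply the map $(x,y)\mapsto(M^3x,M^2y)$. All coordinates of slits and route endpoints are multiples of $\eta/J$, and the integer $J/\eta$ divides $M$. So the coordinates of their images are multiples of $M$.

Consider an edge of a route, with horizontal extent $e\ge1$ and vertical extent $f\le2U$. For $z\ge0$ we have $1+z/2-z^2/8\le\sqrt{1+z}\le1+z/2$. Hence the length of the image of the edge is $M^3e+Mf^2/(2e)$, minus an error between $0$ and $f^4/(8Me^3)\le1/(T+2)$. Summing over the $T+2$ edges, the image of a route with energy $\En$ has length in
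\begin{equation}\label{eq:length}
\bigl[\,2M^3R+M\En/2-1,\ \ 2M^3R+M\En/2\,\bigr].
\end{equation}

\paragraph{The domain.}
Let $X=M^3R$ and $H=M^2(U+1)$. Start with the rectangle $[-X,X]\times[-H,H]$. For each wall $i$, remove the strip $|x-M^3x_i|<1$, except for the closed $2\times2$ squares centered at the images of its slits. The result $P_0$ is a rectilinear polygonal domain with $2^{\nu_2}\ell^{O(1)}$ vertices. Wall $0$ alone contributes at least $J\ge2^{\nu_2}$ of them. Define
\[
u_\tau=(-X,-M^2R\alpha_\tau),\qquad v_\tau=(X,M^2R\alpha_\tau),\qquad
\theta_\tau=2M^3R+MR\alpha_\tau^2+(w+\tfrac14)M\gamma .
\]
Here $M\gamma=48(T+2)U^3J^3$, so $\theta_\tau$ is an integer and $M\gamma/8\ge6(T+2)$. All numbers are bounded by a polynomial in $J$ and $\ell$. Each slit and each slope can be generated in $\ell^{O(1)}$ time.

\paragraph{Distances.}
We claim that $d_0(u_\tau,v_\tau)$ differs by at most $2(T+1)$ from the minimum length of the image of a route for $\alpha_\tau$.

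Given a route, cross the square of each of its slits horizontally through the center. Join consecutive crossings, and the two endpoints, by segments. Each joining segment lies in an obstacle-free rectangle, and is no longer than the corresponding edge of the image. The crossings add $2(T+1)$ to the length.

Conversely, given a path from $u_\tau$ to $v_\tau$, take its first point on each line $x=M^3x_i$. These points occur in order along the path, and each is within distance $1$ of the image of a slit. Those slits define a route whose image is longer than the path by at most $2(T+1)$. This proves the claim.

Now combine the claim with Lemma~\ref{lem:energy} and~\eqref{eq:length}. If $\alpha_\tau$ is good, then
\[
d_0(u_\tau,v_\tau)\le\theta_\tau-M\gamma/8+2(T+1)\le\theta_\tau-3 .
\]
Otherwise,
\[
d_0(u_\tau,v_\tau)\ge\theta_\tau+M\gamma/8-1-2(T+1)\ge\theta_\tau+3 .
\]
This proves Lemma~\ref{lem:batch}.

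\section{Algorithms for the weighted case}
\label{sec:algo}

We return to range $1$. One algorithm gives both of our upper bounds. It computes the exact distances $D(v)$ from $s$ in $G(S)$ under edge lengths $\omega$, where either
\[
\omega(u,v)=d(u,v)\qquad\text{or}\qquad\omega(u,v)=\lceil K\,d(u,v)\rceil/K
\]
for a positive integer $K$. We call these the \emph{exact} and the \emph{rounded} version. In both, $\omega$ is defined on all pairs of sites and satisfies the triangle inequality, and $\omega(u,v)\le1$ if and only if $d(u,v)\le1$.

\subsection{Algorithm description}

Define the \emph{bands} $B_i=\{v\in S: i-1<D(v)\le i\}$, so that $B_0=\{s\}$. Given a function $f$ on a set $A\subseteq S$, its \emph{relaxation} is the function on $\Nb[A]$ given by
\[
f'(b)=\min\{f(a)+\omega(a,b): a\in A,\ d(a,b)\le1\}.
\]
Iteration $i\ge1$ starts with the function $D$ on $B_{i-1}$ and relaxes it twice. This gives a function $f''$ on $\Nb^2[B_{i-1}]$. Every site $v$ that is in no earlier band and has $f''(v)\le i$ is put into $B_i$, with $D(v)=f''(v)$. The algorithm stops at the first empty band. Paths are recovered by recording the minimizers.

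\subsection{Algorithm correctness}

\begin{lemma}\label{lem:band}
For $i\ge1$ and $v\in B_i$, there are $u\in B_{i-1}$ and $u'\in\Nb[u]$ with $v\in\Nb[u']$ and $D(v)=D(u)+\omega(u,u')+\omega(u',v)$.
\end{lemma}

\begin{proof}
On a shortest path to $v$, let $u$ be the last site with $D(u)\le i-1$, and let $u'$ be its successor. Then $D(u)\ge D(u')-1>i-2$, so $u\in B_{i-1}$. By the triangle inequality, $\omega(u',v)\le D(v)-D(u')<1$. Hence $v\in\Nb[u']$, and going directly from $u'$ to $v$ is optimal.
\end{proof}

Each value $f''(v)$ is the length of a walk from $s$ to $v$, so $f''(v)\ge D(v)$. By Lemma~\ref{lem:band}, equality holds on $B_i$. So iteration $i$ computes $B_i$ and its distances correctly. The lemma also shows that all bands after an empty band are empty.

\subsection{Algorithm implementation and time analysis}

We need the following two lemmas, which are proved in Section~\ref{sec:local}. There each site receives a cost of at least $1$. We write $\|C\|$ for the total cost of $C\subseteq S$, and the costs satisfy $\|S\|=O(N)$.

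\begin{lemma}\label{lem:local}
After $O(N\log N)$ preprocessing time, for any nonempty $C\subseteq S$ we can build in $O(\|C\|\log N)$ time a polygonal domain $P(C)\supseteq P$ with $O(\min\{m,\|C\|\})$ vertices. Its geodesic distance $d_C$ has the following property: if $\Nb[u]\cup\Nb[v]\subseteq C$ and $d_C(u,v)\le1$, then $d_C(u,v)=d(u,v)$.
\end{lemma}

\begin{lemma}\label{lem:cover}
In $O(N\log^3N)$ expected time we can compute a family of subsets of $S$, called \emph{clusters}, with the following properties.
\begin{enumerate}
\item Any two sites of a cluster are within $O(\log N)$ hops in $G(S)$.
\item The expected total cost of the clusters is $O(N\log N)$.
\item For any $A\subseteq S$, the set $\Nb[A]$ can be computed in $O(\sum_C\|C\|\log N)$ time, where the sum is over the clusters that meet $A$.
\end{enumerate}
\end{lemma}

\paragraph{Finding the relevant sites.}
In iteration $i$ we compute $W_i=\Nb^2[B_{i-1}]$ and $W_i'=\Nb[W_i]$ by three neighborhood queries. We then build $P(W_i')$, and let $m_i$ be its number of vertices.

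A site $v\in W_i'$ has $i-5<D(v)\le i+2$, so it belongs to $W_i'$ for at most seven values of $i$. Therefore
\begin{equation}\label{eq:sums}
\sum_i|W_i|=O(n),\qquad \sum_i\|W_i'\|=O(N),\qquad \sum_im_i=O(N).
\end{equation}
A cluster is used in iteration $i$ only if it meets $W_i$. The values of $D$ on such a cluster differ by $O(\log N)$, so it is used in $O(\log N)$ iterations. All neighborhood queries together take $O(N\log^3N)$ expected time.

\paragraph{Computing a relaxation.}
We use an observation of Wang and Xue~\cite{WX}: once the neighbor of $b$ with the smallest value is known, the range constraint can be dropped.

\begin{lemma}\label{lem:relax}
If a function $f$ in iteration $i$ takes $k$ distinct values, then its relaxation can be computed in $O(km_i\log N+|W_i|\log^2N)$ time.
\end{lemma}

\begin{proof}
Let $A$ be the domain of $f$, so that $\Nb[A]\subseteq W_i$. For each $b\in W_i$ it suffices to find a site $a\in A$ that minimizes $f(a)+d(a,b)$ subject to $d(a,b)\le1$. In the rounded version the values of $f$ are multiples of $1/K$, so the same site minimizes $f(a)+\omega(a,b)$. Let $d'$ be the geodesic distance in $P(W_i')$. Since $d'\le d$, Lemma~\ref{lem:local} shows that replacing $d$ by $d'$ changes neither the feasible sites nor their objective values.

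Partition $A$ into classes $A_1,\dots,A_k$ of equal value, in increasing order of value, and build a balanced binary tree over the classes. At each node, build two Voronoi diagrams in $P(W_i')$ for the sites below it, one unweighted and one with weights $f$. By Lemma~\ref{lem:HS} this takes $O(km_i\log N+|A|\log^2N)$ time.

Given $b$, descend the tree with the unweighted diagrams to find the first class $A_j$ that has a site $a_0$ with $d'(a_0,b)\le1$. If there is none, then $b\notin\Nb[A]$. Otherwise, use $O(\log N)$ weighted diagrams to find a site $a^*\in A_j\cup\dots\cup A_k$ that minimizes $f(a^*)+d'(a^*,b)$. This union contains all feasible sites. Moreover $f(a^*)\ge f(a_0)$, so $d'(a^*,b)\le d'(a_0,b)\le1$. Thus $a^*$ is feasible and optimal. Each $b$ takes $O(\log^2N)$ time.
\end{proof}

\paragraph{Summary.}
We obtain the following theorem.

\begin{theorem}\label{thm:upper}
For $n$ sites in a polygonal domain with $m$ vertices, the SSSP problem in the weighted geodesic unit-disk graph can be solved
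\begin{enumerate}
\item exactly, in $O(nm\log N+N\log^3N)$ expected time;
\item within a factor $1+\eps$, for any $\eps\in(0,1]$, in $O(\eps^{-1}N\log N+N\log^3N)$ expected time.
\end{enumerate}
\end{theorem}

\begin{proof}
In the exact version, $k\le|W_i|$ and $m_i=O(m)$. The first bound follows from Lemma~\ref{lem:relax} and~\eqref{eq:sums}.

For the second bound we may assume $\eps\ge1/N$, since otherwise the first applies. Run the rounded version with $K=\lceil3/\eps\rceil$. An edge length is rounded by binary search in $O(\log N)$ time. The two functions relaxed in iteration $i$ take values that are multiples of $1/K$ in $(i-2,i]$, so $k\le2K$. By~\eqref{eq:sums}, all relaxations take $O(KN\log N+n\log^2N)$ time.

It remains to bound the error. For the neighbors of $s$ we report the direct edge, which is optimal and is found with one application of Lemma~\ref{lem:HS}. Any other reachable site $v\ne s$ has $d_G(v)>1$. Take a shortest path to $v$ with the fewest edges. Any two consecutive edges on it have total length greater than $1$, since otherwise one edge could replace them. So it has at most $2d_G(v)+1\le3d_G(v)$ edges. Rounding adds at most $1/K$ to each, and hence $d_G(v)\le D(v)\le(1+\eps)d_G(v)$.
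\end{proof}

For $K=1$ every edge has rounded length $1$. This gives the $O(N\log^3N)$ expected bound for the unweighted case mentioned in Section~\ref{sec:results}.

\section{Local domains and neighborhood queries}
\label{sec:local}

Compute the unweighted geodesic Voronoi diagram of $S$ in $P$. For a site $u$, let $E(u)$ be the set of edges of $P$ that meet the closed Voronoi region of $u$. The \emph{cost} of $u$ is $1+|E(u)|$. The diagram is a planar subdivision of size $O(N)$, and each of its vertices lies on at most two edges of $P$. Hence $\|S\|=O(N)$.

\subsection{Proving Lemma~\ref{lem:local}}

Fix a thin collar along $\partial P$, on the side of the obstacles. Cut it along the angle bisectors at the vertices into one quadrilateral for each edge of $P$. A suitable width is obtained in $O(m\log m)$ time from the minimum distance between a vertex and a non-incident edge.

Given $C$, take a box that contains $P$ and the collar in its interior. Remove the interior of the union of the quadrilaterals of the edges in $\bigcup_{u\in C}E(u)$. Let $P(C)$ be the component of the remainder that contains $P$. It has the claimed size, and it can be built by sorting the selected edges along $\partial P$ and merging consecutive quadrilaterals.

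The rest of the proof adapts an argument of~\cite{CJ,BW} about the Voronoi regions met by an edge of the graph. Let $\Nb[u]\cup\Nb[v]\subseteq C$, and let $\pi$ be a shortest $u$-$v$ path in $P(C)$, of length at most $1$. It suffices to show that $\pi\subseteq P$.

Suppose not. By symmetry, assume that the half of $\pi$ that starts at $u$ leaves $P$. Let $x\in\partial P$ be the end of the longest prefix of $\pi$ contained in $P$, so that $d(u,x)\le1/2$. Let $u'$ be a site whose closed Voronoi region contains $x$. Then $d(u',x)\le d(u,x)\le1/2$, so $u'\in\Nb[u]\subseteq C$. Therefore the quadrilaterals of all edges through $x$ were removed, and $P(C)$ coincides with $P$ near $x$. The prefix can thus be extended, a contradiction.

\subsection{Proving Lemma~\ref{lem:cover}}

We perform independent \emph{trials}. Each trial partitions $S$ by random shifts, following~\cite{LS,MPX}, and uses only $O(\log N)$ Voronoi diagrams in $P$.

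\paragraph{One trial.}
Each site $u$ independently draws an integer $r_u\ge0$ with $\Pr[r_u\ge k]=2^{-k}$. Let $\Lambda=\lceil\log n\rceil+5$. We discard the trial if some $r_u$ exceeds $\Lambda$, which has probability at most $1/64$. Otherwise define
\[
g(v)=\max_{u\in S}\bigl(r_u-\hop(u,v)\bigr)\in\{0,\dots,\Lambda\}.
\]
We assign to each site $v$ a \emph{center}, which is a site $u$ that attains this maximum.

To do so, we compute the sets $V_k=\{v:g(v)=k\}$ for $k=\Lambda,\dots,0$. A site $v$ that is not yet assigned belongs to $V_k$ if and only if $r_v=k$ or $v$ has a neighbor in $V_{k+1}$. In the first case $v$ is its own center. Otherwise it inherits the center of that neighbor. The Voronoi diagram of $V_{k+1}$ finds such a neighbor whenever one exists.

The sites with a common center form a cluster. Since $g\ge0$, each site is within $\Lambda$ hops of its center. This gives the first property.

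\paragraph{Cores.}
The \emph{core} of a cluster $C$ is $C^\circ=\{v:\Nb[v]\subseteq C\}$. A trial \emph{serves} a site $v$ if $\Nb^2[v]$ lies in one cluster.

To compute the cores, number the clusters in binary. For each bit position and each bit value, build the Voronoi diagram of the sites whose cluster number has that value in that position. Querying each site in the diagrams opposite to its own bits identifies the set $Z$ of sites that have a neighbor in another cluster. Then $C^\circ=C\setminus Z$. One more diagram gives $\Nb[Z]$, and the served sites are those outside $\Nb[Z]$. Altogether a trial takes $O(N\log^2N)$ time.

\paragraph{The number of trials.}
Fix a site $v$. If $v$ is isolated, every trial that is not discarded serves it. Otherwise, for each $u$ in the component of $v$, let $X_u=r_u-\hop(u,v)$, and let $M_u$ be the maximum of $X_{u'}$ over the other sites $u'$ of the component. For every integer $k$ we have $\Pr[r_u\ge k+5]\ge2^{-5}\Pr[r_u\ge k]$. Since $M_u$ is independent of $r_u$,
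\[
\sum_u\Pr[X_u\ge M_u+5]\ \ge\ 2^{-5}\sum_u\Pr[X_u\ge M_u]\ \ge\ 2^{-5}.
\]
The events on the left are disjoint. If the event for $u$ occurs, then $u$ is the unique maximizer in the definition of $g(v')$ for every $v'\in\Nb^2[v]$, because moving from $v$ to $v'$ changes each term by at most $2$. So a trial serves $v$ with probability at least $1/32-1/64=1/64$.

We repeat until every site has been served, and keep all clusters. The expected number of trials is $O(\log N)$, and the clusters of one trial have total cost $O(N)$. This gives the construction time and the second property.

\paragraph{Queries.}
For each site $v$, record one cluster that contains $\Nb^2[v]$. Given $A$, let $A_C$ be the set of its sites that recorded the cluster $C$. Then $\Nb[A_C]\subseteq C^\circ$. For each nonempty $A_C$, build $P(C)$ and the Voronoi diagram of $A_C$ in it, and query every site of $C^\circ$. By Lemma~\ref{lem:local}, the sites found at distance at most $1$ are exactly those of $\Nb[A_C]$. This takes $O(\|C\|\log N)$ time for each cluster used, and the union of the answers is $\Nb[A]$. This gives the third property and proves Lemma~\ref{lem:cover}.

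\end{document}
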